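\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Independent nodes on surfaces and higher-dimensional divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B07, 14J17, 14J70, 14N05}

\begin{abstract}
For every $d\geq4$ we show that Severi's bound $\binom{d+2}3-4$ is attained by a surface of degree $d$ in $\P^3$ whose nodes impose independent conditions in degree $d-1$. On a general hypersurface of dimension at least $3$ and high enough degree, we show that for every $d$ the system $|\O(d)|$ has members with any number of independent nodes up to its dimension. On an arbitrary smooth projective variety of dimension at least $3$, the same holds up to an additive constant independent of $d$. These results answer questions of Ciliberto and Galati.
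\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\subsection{Notions of regularity}
Let $L$ be a line bundle on a smooth complex projective variety $X$ of dimension $n$. The \emph{Severi variety} $V_\delta(L)\subset|L|$ consists of the divisors with exactly $\delta$ singular points, all of them nodes, i.e.\ ordinary double points. A finite subset of $X$ is \emph{independent} if it imposes independent conditions on $H^0(L)$. A component of $V_\delta(L)$ is \emph{regular} if the nodes of its general member are independent, or equivalently if it is generically smooth of codimension $\delta$. This forces
\begin{equation}\label{trivial}
\delta\leq\dim|L|.
\end{equation}

For $X=\P^3$ and $L=\O(d)$ there is a stronger notion. A component is \emph{very regular} if the nodes of its general member are independent already in degree $d-1$. A regular component is very regular exactly when a general plane curve of degree $d$ is a plane section of one of its members \cite[Proposition 2.4]{CG2}. The four partial derivatives of the equation vanish at the nodes, so for $d\geq3$ a very regular component satisfies \emph{Severi's bound} (\cite{Se}, \cite[Proposition 2.3]{CG2})
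\begin{equation}\label{severi}
\delta\leq\binom{d+2}3-4.
\end{equation}

Ciliberto and Galati ask for the largest $\delta$ admitting a regular component on a given threefold \cite[Problem 4.3]{CG1}. They also ask whether \eqref{severi} is attained for all $d\geq4$ \cite[Remark 2.7(b)]{CG2}.

\subsection{Known results}
For curves on a general surface of degree $e\geq4$ in $\P^3$ and $L=\O(d)$, $d\geq e$, Chiantini and Ciliberto \cite{CC} proved that \eqref{trivial} is sufficient for the existence of a regular component. Less is known for $n\geq3$. Assigning independent double points in general position reaches at best a fraction $1/(n+1)$ of $h^0(L)$. On a general threefold of degree $e$ in $\P^4$, Ciliberto and Galati \cite{CG1} found regular components for $d\geq e-1$ and $\delta\leq\binom{d+3}3-\binom{d-e+1}3-1$. This range is quadratic in $d$, whereas \eqref{trivial} is cubic. In $\P^n$, patchworking produces regular families with $\delta$ of order $d^n$; see Shustin and Westenberger \cite{SW}.

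Equality in \eqref{severi} holds for Kummer quartics and Togliatti quintics, and is left open in \cite{CG2} for every $d\geq6$. Kloosterman \cite{Kl} recently obtained very regular components with about $d^3/27$ nodes. The classical symmetroids give $\binom{d+1}3$, which has the right leading term but misses \eqref{severi} by about $d^2/2$.

\subsection{New results}
We prove the following.
\begin{itemize}
\item (Theorem \ref{p3}, \S\ref{p3-sec}) For every $d\geq4$, the variety $V_\delta(\O_{\P^3}(d))$ has a very regular component if and only if \eqref{severi} holds.
\item (Theorem \ref{any}, \S\ref{any-sec}) For every smooth $X\subset\P^N$ of dimension $n\geq3$ there is a constant $\kappa$ such that, for all $d$, the variety $V_\delta(\O_X(d))$ has a regular component whenever $\delta\leq\dim|\O_X(d)|-\kappa$. In particular there are nodal surfaces of degree $d$ in $\P^3$ with $\binom{d+3}3-O(1)$ nodes, all independent.
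\item (Theorem \ref{hyp}, \S\ref{hyp-sec}) If $X\subset\P^{n+1}$ is a general hypersurface of dimension $n\geq3$ and degree $e\geq e_0(n)$, then \eqref{trivial} is necessary and sufficient for $V_\delta(\O_X(d))$ to have a regular component. Here $d\geq1$ is arbitrary and $e_0$ does not depend on $d$.
\end{itemize}
We do not determine the best values of $\kappa$ and $e_0$. In particular, for regular components on $\P^n$ itself the maximum is found only up to a bounded error.

\subsection{Methods}
We specialize to a divisor with too many nodes, select an independent set $S$ of them, and deform keeping $S$. The difficulty is that nodes outside $S$ may be forced to survive. To exclude this we need $S\cup\{p\}$ to be independent for every other singular point $p$. For very regular components this is automatic, and the work lies in computing the postulation of the nodes of a variant of Chmutov's surfaces \cite{Ch}.

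For regular components we pull back a Chebyshev hypersurface by a variable finite cover. The nodes then come in fibres which monodromy permutes independently. As a result, a subset of a fibre behaves like a general linear space of conditions supported on that fibre. This reduces the choice of $S$ to a problem of linear algebra, which we solve by finite Fourier analysis. For the exact result on hypersurfaces, the ambient variety is specialized and deformed together with the divisor.

\subsection{Contents}
The deformation and selection arguments are in \S\ref{nodes-sec}, and the Fourier computation is in \S\ref{grid-sec}. The three theorems occupy \S\S\ref{p3-sec}--\ref{hyp-sec}. Section \ref{p3-sec} depends only on \S\ref{basics}.

\section{Independent sets of nodes}\label{nodes-sec}
\subsection{Basics}\label{basics}
The first lemma is a version of the classical independent smoothing of nodes.

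\begin{lem}\label{keep}
Let $D\in|L|$ have isolated singularities and let $S$ be an independent set of nodes of $D$. Assume that $S\cup\{p\}$ is independent for every singular point $p\notin S$. Then arbitrarily near $D$ there are divisors whose only singularities are $|S|$ nodes, one near each point of $S$. Moreover $V_\delta(L)$ has a regular component for all $\delta\leq|S|$.
\end{lem}
\begin{proof}
Let $F$ be an equation of $D$, and trivialize $L$ near the singular points. A section close to $F$ has a unique critical point near a given node $p$, and it is nondegenerate. The critical value $v_p$ is a holomorphic function of the section, with differential $G\mapsto G(p)$ at $F$. Hence the equations $v_p=0$, $p\in S$, define a smooth germ with tangent space $H^0(\I_S\otimes L)$.

Choose an arc $F_t=F+tG+O(t^2)$ in this germ with $G(p)\neq0$ at all singular points $p\notin S$. Near such a point the equation $F_t=0$ can be written $t=\theta(x)$, with $\theta$ holomorphic and $\theta(p)=0$. Since $\theta$ vanishes on its critical locus near $p$, the levels $t\neq0$ are smooth there. This proves the first assertion. Independence is an open condition, and every subset of $S$ satisfies the hypotheses, so the second follows.
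\end{proof}

\begin{cor}\label{keep-vr}
Let $D\subset\P^3$ be a surface of degree $d$ with isolated singularities, and let $S$ be a set of its nodes which is independent in degree $d-1$. Then $V_\delta(\O(d))$ has a very regular component for all $\delta\leq|S|$.
\end{cor}
\begin{proof}
As $H^1(\I_S(d-1))=0$, the sheaf $\I_S$ is $d$-regular in the sense of Castelnuovo--Mumford. So $\I_S(d)$ is globally generated, and Lemma \ref{keep} applies to $S$ and its subsets. Independence in degree $d-1$ persists under small deformations.
\end{proof}

\subsection{Selecting sheets}
Let $U$ be a smooth irreducible variety and $\Sigma$ a finite set. For $q\in\Sigma$ let $\Phi_q\to U$ be a finite \'etale cover of degree $e$, with fibres $\Phi_q(u)$. We say these covers have \emph{full monodromy} if their joint monodromy group is the product of $|\Sigma|$ symmetric groups on $e$ letters.

Let $V$ be a finite-dimensional vector space with a linear map to the regular functions on $\coprod\Phi_q$. Points of the covers then define elements of $V^*$, and independence refers to these functionals. Fix $u_0\in U$ and an element $G\in V$ which is not identically zero on any $\Phi_q(u_0)$. Set
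\[
W(G)=\{G'\in V:\ G'|_{\Phi_q(u_0)}\in\C\cdot G|_{\Phi_q(u_0)}\text{ for all }q\in\Sigma\}.
\]

\begin{prop}\label{sheets}
Assume full monodromy. There are integers $0\leq k_q<e$, with
\[\sum k_q=\dim V-\dim W(G),\]
such that the following hold for general $u\in U$ and every set $S$ consisting of $k_q$ points of $\Phi_q(u)$ for each $q$.

(a) $S\cup\{p\}$ is independent for every $p\in\coprod\Phi_q(u)$ outside $S$.

(b) If $T\subset V^*$ is a set, fixed before $u$ is chosen, which is independent on $W(G)$, then $S\cup T$ is independent.
\end{prop}
\begin{proof}
Let $E_q$ be the vector space with basis $\Phi_q(u_0)$. It maps to $V^*$, and the elements annihilating $G$ form a hyperplane $E_q^\circ$. The images of the $E_q^\circ$ span $W(G)^\perp$. So we may choose subspaces $M_q\subset E_q^\circ$ such that $\bigoplus M_q\to W(G)^\perp$ is an isomorphism. Put $k_q=\dim M_q$.

For $T$ as in (b), the wedge product of $T$ with bases of all the $M_q$ is nonzero in $\bigwedge V^*$. Expand a generator of $\bigwedge^{k_q}M_q$ in the basis of $\bigwedge^{k_q}E_q$ indexed by subsets of $\Phi_q(u_0)$. Some term of the resulting sum is nonzero, so $S\cup T$ is independent for at least one choice of $S$ over $u_0$. By full monodromy, the pairs $(u,S)$ form an irreducible finite cover of $U$. The pairs for which $S\cup T$ is dependent form a proper closed subset, whose image in $U$ is again proper and closed. This proves (b).

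For (a), fix $q$ and enlarge $M_q$ by a point of $\Phi_q(u_0)$ at which $G\neq0$. The direct sum still injects into $V^*$. By the same argument, for general $u$, every set with $k_q+1$ points in $\Phi_q(u)$ and $k_{q'}$ points in each other $\Phi_{q'}(u)$ is independent.
\end{proof}

\subsection{Monodromy}
Full monodromy will come from Harris's proof of the uniform position principle \cite{Ha}, applied to several curves at once.

\begin{lem}\label{mono}
Let $C_q$, $q\in\Sigma$, be smooth irreducible curves of the same degree in a projective space. Let $\Lambda$ be a vector space of forms of degree $k$ on which every length-$3$ subscheme of $\bigcup C_q$ imposes independent conditions. Let $s_q$ be forms of degree $k$ such that $s_q\neq s_{q'}$ on $C_q$ whenever $q\neq q'$ and $C_q=C_{q'}$. Then the sets
\[\Phi_q(u)=C_q\cap\{u=s_q\}\]
have full monodromy over a dense open subset of $\Lambda$.
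\end{lem}
\begin{proof}
Fix $q$. The triples $(u,p,p')$ with $p\neq p'$ in $\Phi_q(u)$ form an affine bundle over the complement of the diagonal in $C_q\times C_q$. So monodromy is doubly transitive on $\Phi_q$.

Take $p\in C_q$ general, and take $u$ general subject to the condition that $u-s_q$ vanish doubly at $p$ on $C_q$. Then $p\notin\Phi_{q'}(u)$ for $q'\neq q$. By the length-$3$ hypothesis and Bertini's theorem, $p$ has multiplicity exactly $2$ in $\Phi_q(u)$, and all other points of all the $\Phi_{q'}(u)$ are simple. The total space of $\Phi_q$ is smooth, so the local monodromy at $u$ is a transposition on $\Phi_q$ and is trivial on the other covers. Its conjugates generate the $q$-th symmetric group.
\end{proof}

\section{Chebyshev grids}\label{grid-sec}
Fix $n\geq3$ and $k\geq1$. Give the variables $x_1,\dots,x_n$ the weights $1,\dots,1,k$, and let $R_j$ be the space of polynomials of weighted degree at most $j$. Let $T_m$ be the Chebyshev polynomial, $T_m(\cos\theta)=\cos m\theta$. Its critical points are simple, with critical values $\pm1$. Put
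\[m_1=\dots=m_{n-1}=d,\qquad m_n=\lfloor d/k\rfloor,\]
\begin{equation}\label{F}
F=\sum_{i=1}^nT_{m_i}(x_i)-(n-2)\in R_d.
\end{equation}
The singular set of $\{F=0\}\subset\A^n$ consists of nodes. It is $\Sigma=\Sigma_1\sqcup\dots\sqcup\Sigma_n$, where $\Sigma_i$ is the set of critical points of $F$ with $T_{m_i}(x_i)=-1$ and $T_{m_j}(x_j)=1$ for $j\neq i$.

Such hypersurfaces are due to Chmutov, and the postulation of their nodes was studied by Dimca and Sticlaru \cite{DS}. We need a statement about multiplication of functions on $\Sigma$.

\begin{prop}\label{grid}
There is an integer $\nu=\nu(n)\geq2$ with the following property. Given $k$ and $c\geq0$ there is a constant $K$ such that, for all large $d$:

(a) the elements of $R_{d+c}$ vanishing on $\Sigma$ form a space of dimension at most $K$;

(b) there are $G_1=1,G_2,\dots,G_\nu\in R_{d-c}$ such that
\[\dim\{\phi:\Sigma\to\C\ :\ \phi G_j\in R_{d+c}|_\Sigma\text{ for all }j\}\leq K.\]
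\end{prop}
\begin{proof}
All bounds and implied constants below depend only on $n,k,c$. Substitute $x_i=(t_i+t_i^{-1})/2$ and set
\[\Theta=\prod_i(t_i-t_i^{-1}),\qquad
\Gamma_i=\{t:\ t_i^{m_i}=-1,\ \ t_j^{m_j}=1\text{ for }j\neq i\}.\]
The points of $\Gamma_i$ where $\Theta\neq0$ map onto $\Sigma_i$. Thus a function $\phi$ on $\Sigma_i$ gives a function $\Theta\phi$ on $\Gamma_i$, taken to be zero where $\Theta=0$, and this function determines $\phi$.

Call $(a_1/m_1,\dots,a_n/m_n)$ the \emph{frequency} of the monomial $t^a$. The monomials with frequencies $\alpha\in(-\frac12,\frac12]^n$ form a basis of the functions on $\Gamma_i$. The \emph{spectrum} of a function is the set of $\alpha$ occurring in its expansion.

If $P\in R_{d+c}$, then every frequency $\beta$ of the Laurent polynomial $\Theta P$ satisfies
\begin{equation}\label{ball}
\sum|\beta_j|\leq1+\epsilon,\qquad\epsilon=O(1/d).
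\end{equation}
Write $c_\beta$ for the corresponding coefficient. A \emph{lift} of $\alpha$ is a vector $\beta\in\alpha+\Z^n$ satisfying \eqref{ball}. Always $|\beta_j|\geq|\alpha_j|$, and $|\beta_j|\geq1-|\alpha_j|$ if $\beta_j\neq\alpha_j$. The coefficient of $\alpha$ in $\Theta P|_{\Gamma_i}$ is
\begin{equation}\label{alias}
\sum_{\beta\text{ a lift of }\alpha}(-1)^{\beta_i-\alpha_i}c_\beta.
\end{equation}

\emph{Step 1: proof of (a).} Suppose some coordinate of $\alpha$ is at distance more than $3\epsilon$ from $\frac12\Z$. By \eqref{ball}, a lift differs from $\alpha$ in at most one coordinate, and for each $j$ at most one lift differs in coordinate $j$. If such a lift exists, then
\[\sum_{l\neq j}|\alpha_l|\leq|\alpha_j|+\epsilon.\]
These inequalities for $j=1,2,3$ would add up to give $\sum|\alpha_l|\leq3\epsilon$. So for some $j$ there is no such lift.

Let $c_j$ be the coefficient of the lift differing in coordinate $j$, or $0$ if there is none, and put $\sigma=c_\alpha+\sum c_j$. If $P$ vanishes on $\Sigma$, then \eqref{alias} gives $\sigma=2c_j$ for all $j$. Some $c_j$ is zero, so all the $c_j$ and $c_\alpha$ are zero. Hence all frequencies of $\Theta P$ lie within $3\epsilon$ of $\frac12\Z^n$ in each coordinate. Since $\epsilon m_j$ is bounded, only boundedly many such frequencies satisfy \eqref{ball}.

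\emph{Step 2: polynomials supported on $\Sigma_1$.} Suppose $P\in R_{d+c}$ vanishes on $\Sigma_l$ for all $l\neq1$. We claim that each $\alpha$ in the spectrum of $\Theta P|_{\Gamma_1}$ satisfies
\begin{equation}\label{cone}
|\alpha_1|\leq\epsilon\qquad\text{or}\qquad|\alpha_j|\leq|\alpha_1|+\epsilon\ \text{ for all }j.
\end{equation}
Suppose not. Choose $j\neq1$ with $|\alpha_j|$ maximal, and choose $l\neq1,j$. A lift differing from $\alpha$ in coordinate $1$, resp.\ $l$, would have $\sum|\beta_i|$ at least
\[1-|\alpha_1|+|\alpha_j|,\qquad\text{resp.}\qquad1-|\alpha_l|+|\alpha_j|+|\alpha_1|.\]
Both numbers exceed $1+\epsilon$. So by \eqref{alias} the coefficient of $\alpha$ on $\Gamma_1$ equals its coefficient on $\Gamma_l$, which is zero.

\emph{Step 3: the multipliers.} At a critical point of $T_m$ we have $T_{m-a}=T_mT_a$. So for $j\neq1$ the polynomial
\[G_{a,b}=\tfrac12\bigl(T_a(x_1)-T_{m_1-a}(x_1)\bigr)T_b(x_j)\]
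equals $T_a(x_1)T_b(x_j)$ on $\Sigma_1$ and vanishes on the other $\Sigma_l$.

For each $j\neq1$ and each pair $g,h\in\frac1{32}\Z$ with $0\leq h\leq g\leq\frac12$, put
\[(a,b)=\begin{cases}(\lfloor gm_1\rfloor,\ \lfloor hm_j\rfloor-C)&\text{if }h>0,\\
(\lfloor gm_1\rfloor+C,\ 0)&\text{if }h=0.\end{cases}\]
For a large enough constant $C$ and all large $d$, the four polynomials $G_{a,b}$, $G_{a+1,b}$, $G_{a,b+1}$, $G_{a+1,b+1}$ lie in $R_{d-c}$. Let $G_1,\dots,G_\nu$ consist of $1$, all these polynomials, and their analogues for $\Sigma_2,\dots,\Sigma_n$. The length of the list depends only on $n$.

\emph{Step 4: proof of (b).} Let $\phi$ be as in (b). We have
\[(t-t^{-1})t^{a}=2T_{a+1}(x)-2t^{-1}T_a(x),\qquad x=(t+t^{-1})/2,\]
and the same identity with $t$ replaced by $t^{-1}$. Therefore on $\Gamma_1$, for each choice of the two signs, $t_1^{\pm a}t_j^{\pm b}\Theta^2\phi$ is a combination of the four functions $\Theta\phi G_{a,b},\dots,\Theta\phi G_{a+1,b+1}$, whose coefficients are Laurent polynomials of bounded degree. Step 2 applies to these four functions, and the coefficients move their spectra by $O(1/d)$ modulo $\Z^n$.

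Let $\alpha$ be in the spectrum of $\Theta^2\phi|_{\Gamma_1}$, and let $\|\cdot\|$ denote distance to $\Z$. By \eqref{cone} there is $\epsilon'=O(1/d)$ such that
\begin{equation}\label{shift}
\|\alpha_1+g\|\leq\epsilon'\qquad\text{or}\qquad\|\alpha_j+h\|\leq\|\alpha_1+g\|+\epsilon'
\end{equation}
for all $j\neq1$ and all $g,h\in\frac1{32}\Z$ with $|h|\leq|g|\leq\frac12$.

First choose $g$ with $\frac1{32}\leq\|\alpha_1+g\|\leq\frac1{16}$. Taking $h=0$ and $h=g$ shows that $|\alpha_j|$ and $\|\alpha_j+g\|$ are at most $\frac1{16}+\epsilon'$. Hence $|g|\leq\frac18+2\epsilon'$ and $|\alpha_1|\leq\frac3{16}+2\epsilon'$. We can therefore choose $g,h\in\{\pm\frac14\}$ with
\[\|\alpha_1+g\|=\tfrac14-|\alpha_1|>\epsilon',\qquad\|\alpha_j+h\|=\tfrac14+|\alpha_j|.\]
Now \eqref{shift} gives $|\alpha_1|+|\alpha_j|\leq\epsilon'$. This holds for all $j\neq1$, so $\alpha$ lies in a fixed set of bounded size. Thus $\phi|_{\Sigma_1}$ lies in a space of bounded dimension, and likewise for the other $\Sigma_i$.
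\end{proof}

\section{Surfaces in projective space}\label{p3-sec}
\begin{thm}\label{p3}
For $d\geq4$, the variety $V_\delta(\O_{\P^3}(d))$ has a very regular component if and only if $0\leq\delta\leq\binom{d+2}3-4$.
\end{thm}

By Corollary \ref{keep-vr} and \eqref{severi}, it suffices to find one surface of degree $d$ with isolated singularities such that
\begin{equation}\label{four}
\text{at most $4$ independent forms of degree $d-1$ vanish at its nodes.}
\end{equation}
For $d=4,5$ the Kummer and Togliatti surfaces have this property, since their $16$, resp.\ $31$, nodes are independent in degree $d-1$ \cite[Proposition 2.6 and Remark 2.7(a)]{CG2}. The remaining degrees are covered by Lemmas \ref{large} and \ref{six}.

Both lemmas use the following elementary fact. Let $A=L_1\cdots L_d$ define $d$ lines in $\P^2$, no three concurrent. A form of degree at most $d-2$ through the $\binom d2$ double points vanishes on every line, hence is zero. By counting dimensions, the forms of degree $d-1$ through the double points then have the basis $A/L_1,\dots,A/L_d$.

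\subsection{Degree at least seven}
We use the plane curve underlying Chmutov's surfaces \cite{Ch}; for its description as a line arrangement see also \cite{BLS}. Identify $\A^2$ with the set of unordered triples $(t_1,t_2,t_3)$ of product $1$, by means of $x=\sum t_i$ and $y=\sum t_i^{-1}$. Put
\[L_s=\prod_i(s-t_i)=s^3-xs^2+ys-1,\qquad A=\prod_i(1+t_i^d)=\pm\prod_{s^d=-1}L_s.\]
No two of these $d$ lines are parallel. No three are concurrent, since $(ss's'')^d=-1$. Let $N$ be their set of double points.

Let $Z\subset\A^2$ be the set of triples of distinct $t_i$ with $t_1^d=t_2^d=t_3^d$. It has $\binom{d-1}2$ points, and $\eta=t_i^d$ is a function on $Z$ with $\eta^3=1$. Near a point of $Z$ we may write $t_i^d=\eta e^{v_i}$ with $\sum v_i=0$. Then $v_1,v_2$ are local coordinates, and
\[A=(1+\eta)^3+\tfrac12(\eta+\eta^{-1})\sum v_i^2+\cdots.\]
So the points of $Z$ are nondegenerate critical points of $A$. The critical value is $8$ where $\eta=1$, and $-1$ elsewhere.

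By a theorem of Davis \cite{Da}, any sequence of $d-1$ real numbers which alternately rises and falls is the sequence of critical values, read from left to right, of a real polynomial of degree $d$ with simple real critical points. Let $B(z)$ have the critical values
\begin{align*}
&0,1,0,1,\dots,0,1,0&&(d\text{ even}),\\
&0,1,0,1,\dots,0,1,-8,0&&(d\text{ odd}).
\end{align*}

\begin{lem}\label{large}
For $d\geq7$, the projective surface defined by $A(x,y)+B(z)=0$ has isolated singularities and satisfies \eqref{four}.
\end{lem}
\begin{proof}
The curve at infinity is smooth, so the singularities are isolated. Put $r=\lfloor d/2\rfloor\geq3$ and $m=d-1-r$. Let $Q(z)$ be the monic polynomial whose roots are the $r$ critical points with $B=0$. The other $m$ critical points are the points $z_1<\dots<z_{r-1}$ with $B=1$ and, for odd $d$, a point $z_*>z_{r-1}$ with $B=-8$. The signs of the $Q(z_i)$ alternate, and $Q(z_*)$ has the same sign as $Q(z_{r-1})$. The surface has nodes at
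\[N\times\{Q=0\},\qquad(Z\cap\{\eta\neq1\})\times\{z_i\},\qquad(Z\cap\{\eta=1\})\times\{z_*\},\]
the last set being present only for odd $d$.

\emph{Functions on $Z$.} For $a,b\geq1$ consider the Schur polynomial
\[\chi_{a,b}=\det(t_i^{a+b},t_i^b,1)/\det(t_i^2,t_i,1).\]
By the dual Jacobi--Trudi formula it has degree at most $a+b-2$ in $x,y$. Counting dimensions, those with $a+b-2\leq j$ form a basis of the polynomials of degree at most $j$.

For positive $a,b,c$ with sum $d$, write $[a,b,c]=\chi_{a,b}|_Z$. Multiplying the last column of the numerator by $t_i^d=\eta$ gives
\begin{equation}\label{rot}
\eta\,[a,b,c]=[c,a,b].
\end{equation}
Reducing exponents modulo $d$ and using \eqref{rot}, we see that every Schur polynomial restricts on $Z$ to zero or to some $\pm[a,b,c]$. So the $\binom{d-1}2$ functions $[a,b,c]$ span the functions on $Z$, and hence form a basis.

\emph{The linear conditions.} Let $G$ be a polynomial of degree at most $d-1$ vanishing at the nodes. Divide it by $Q(z)$. The coefficient of $z^j$ in the remainder vanishes on $N$ and has degree at most $d-1-j$, so it is zero for $j>0$. Therefore
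\[G=g+Q(z)\sum_{a+b+c=d}P_{abc}(z)\chi_{a,b},\qquad\deg P_{abc}\leq c+1-r,\]
where $g=A\sum_s\mu_s/L_s$. Replace the $d$ unknowns $\mu_s$ by unknowns $\lambda_a$ through
\[\sum_s\frac{\mu_s}{s-\tau}=\frac1{1+\tau^d}\sum_{a=-1}^{d-2}\lambda_a\tau^{a+1}.\]
The second divided difference at $t_1,t_2,t_3$ takes $1/(s-\tau)$ to $1/L_s$. It kills $1$ and $\tau$, and takes $\tau^{a+1}$ to $\chi_{a,1}$ for $a\geq1$. Hence
\[g|_Z=(1+\eta)^2\sum_{a=1}^{d-2}\lambda_a[a,1,d-1-a].\]

Expand $G(\cdot,z)|_Z/Q(z)$ in the basis $[a,b,c]$. At $z=z_i$ this function is fixed by multiplication by $\eta$, so its coefficients are \emph{equal} along each orbit of the rotation \eqref{rot}. At $z=z_*$ it is killed by $1+\eta+\eta^2$, so its coefficients have \emph{sum zero} along each orbit. Different orbits involve different unknowns, and we treat them in turn.

\emph{Case 1: orbits with $a,b,c\geq2$.} Here $g$ does not contribute. The polynomials $P$ of the orbit have degree at most $d-3-r<r-1$ and agree at all the $z_i$, so they are equal. Their common degree is then at most $\lfloor d/3\rfloor+1-r$. This is negative for even $d\geq8$. For odd $d\geq7$ it is at most $0$, and the polynomials vanish at $z_*$. In both cases they are zero.

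\emph{Case 2: the orbit of $(a,1,c)$ with $a,c\geq2$.} The contribution of $g$ is
\[\lambda_a\bigl([a,1,c]+2[c,a,1]+[1,c,a]\bigr),\]
and $P_{ca1}=0$ because $r\geq3$. Put $P=P_{a1c}$ and $P'=P_{1ca}$. The conditions read
\[P(z_i)=P'(z_i)=\frac{\lambda_a}{Q(z_i)},\qquad P(z_*)+P'(z_*)=-\frac{4\lambda_a}{Q(z_*)}.\]
The degree bounds for $P$ and $P'$ add up to $d+1-2r$, which is $1$ or $2$.

Suppose one of these bounds is at most $0$. Since $Q(z_1)Q(z_2)<0$, the corresponding polynomial and $\lambda_a$ are both zero. The other polynomial has degree at most $m-1$ and has $m$ zeros, so it is zero too.

Otherwise $d$ is odd and both bounds equal $1$. Then $P=P'$ and $P(z_*)=-2\lambda_a/Q(z_*)$. If $\lambda_a\neq0$, the linear polynomial $P/\lambda_a$ takes real values of alternating signs at $z_{r-2}<z_{r-1}<z_*$, which is impossible. So again $\lambda_a=0$ and $P=P'=0$.

\emph{Case 3: the orbit of $(1,1,d-2)$.} Its basis functions are $1,\eta,\eta^2$, and $g$ contributes $(1+\eta)^2(\lambda_1+\lambda_{d-2}\eta)$. Of the three polynomials only $P_{1,1,d-2}$ can be nonzero. Comparing the coefficients of $\eta$ and $\eta^2$ gives $\lambda_1=\lambda_{d-2}$. The polynomial $P_{1,1,d-2}$ has degree at most $m$, and its values at $m$ points are determined by $\lambda_1$. This leaves at most two parameters.

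Together with $\lambda_{-1}$ and $\lambda_0$, we have at most four parameters for $G$.
\end{proof}

\subsection{Degree six}
Here we use Barth's sextic \cite{Ba}. Take a regular dodecahedron inscribed in the sphere $\rho=3$, where $\rho=x^2+y^2+z^2$. Let $L_1,\dots,L_6$ define the planes through the origin parallel to its faces. No three of these planes contain a line, and $A=L_1\cdots L_6$ is invariant under the rotation group $\mathfrak A_5$.

For a suitable constant $\gamma$, the surface $A=\gamma(\rho-1)^2$ has exactly $65$ singular points, all nodes. They are the $20$ vertices of the dodecahedron, and the points where the $15$ lines $L_i=L_j=0$ meet the sphere $\rho=1$ or the plane at infinity. The next lemma amounts to the known value $13$ of the defect of this surface \cite{En}. We include a direct proof.

\begin{lem}\label{six}
Barth's sextic satisfies \eqref{four}.
\end{lem}
\begin{proof}
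Let $G=G_0+\dots+G_5$ vanish at the nodes, with $G_j$ homogeneous of degree $j$ in $x,y,z$. By central symmetry we may treat the even and odd parts separately.

If $G$ is even, the quartic form $G_4+\rho G_2+\rho^2G_0$ vanishes on the $15$ lines, hence is zero. So $G=(\rho-1)H$, with $H$ even of degree at most $2$ and vanishing at the vertices. No quadric cone contains the ten main diagonals of the dodecahedron, so $H$ is a multiple of $\rho-3$. This gives one dimension.

If $G$ is odd, the nodes at infinity give $G_5=A\sum\mu_i/L_i$, and those on the unit sphere give $G_3=-\rho G_1$. At the vertices $A$ is a nonzero constant and $G_5=2G_1$. Thus $G$ is determined by the $\mu_i$, and $\sum\mu_i/L_i$ must agree on the vertices with a linear form.

This last condition defines an $\mathfrak A_5$-submodule of the span of the $1/L_i$. That span is induced from the sign character of the dihedral subgroup of order $10$, so it is the sum of the two irreducible $3$-dimensional representations. The submodule is proper. Indeed, a linear form agreeing with $1/L_1$ on the vertices would be a multiple of $L_1$ by five-fold symmetry, whereas $L_1^2$ is not constant on the vertices. So the submodule has dimension at most $3$.
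\end{proof}

This completes the proof of Theorem \ref{p3}. By \cite[Theorem 3.3]{CG2}, if $V_\delta(\O(m))$ has a very regular component, then the locus $\mathcal T_{d,m}$ of surfaces of degree $d$ with an $m$-fold point lies in the closure of a regular component of $V_\delta(\O(d))$. Since $\mathcal T_{d,m}$ has codimension $\binom{m+2}3-3$, we obtain the consequence anticipated in \cite{CG2}.

\begin{cor}
For $d\geq m\geq4$, the locus $\mathcal T_{d,m}$ is a divisor in the closure of a regular component of $V_\delta(\O_{\P^3}(d))$ with $\delta=\binom{m+2}3-4$.
\end{cor}

\section{Divisors on arbitrary varieties}\label{any-sec}
\begin{thm}\label{any}
Let $X\subset\P^N$ be a smooth irreducible projective variety of dimension $n\geq3$. There is a constant $\kappa$ such that $V_\delta(\O_X(d))$ has a regular component for all $d\geq1$ and all $\delta$ with
\[0\leq\delta\leq\dim|\O_X(d)|-\kappa.\]
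\end{thm}
\begin{proof}
By enlarging $\kappa$ we may assume $d$ is large. We use \S\ref{grid-sec} with
\[k=\nu,\qquad e=k\deg X,\qquad c=2e^2.\]
Put $V=H^0(\O_X(d))$.

\emph{Step 1: the special divisor.} Choose general linear forms $x_0,\dots,x_{n-1}$ and a general form $u$ of degree $k$. The set $Z=X\cap\{x_0=\dots=x_{n-1}=0\}$ is finite, and $u$ has no zero on it. Let $X_\infty=X\cap\{x_0=0\}$, and set $x_0=1$ on $X^\circ=X\setminus X_\infty$. Then
\[\pi=(x_1,\dots,x_{n-1},u):X^\circ\to\A^n\]
is finite of degree $e$. With $F$ as in \eqref{F}, the function $\pi^*F$ is an element of $V$. Let $D_u$ be its divisor.

For $q=(q_1,\dots,q_n)\in\Sigma$, the curve
\[C_q=X\cap\{x_i=q_ix_0,\ 1\leq i<n\}\]
is smooth and irreducible. The fibre $\Phi_q(u)=\pi^{-1}(q)$ is cut on it by $u=q_nx_0^k$, and is reduced. So $\pi$ is \'etale over $\Sigma$, and $D_u$ has nodes along $\pi^{-1}(\Sigma)$. By Lemma \ref{mono}, these fibres have full monodromy as $u$ varies.

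We claim that all other singular points of $D_u$ lie in $Z$. Composing $\pi$ with a translation of $\A^n$ gives a map of the same form. So by Kleiman's transversality theorem a general $\pi$ is transverse to the smooth part of $\{F=0\}$, which proves the claim on $X^\circ$.

On $X_\infty$, the divisor $\sum_{i=1}^{n-1}x_i^d=0$ is smooth away from $Z$, again by Kleiman's theorem. If $k\nmid d$, this divisor is $D_u\cap X_\infty$. If $k\mid d$, then $D_u\cap X_\infty$ is a general member of the pencil spanned by $\sum x_i^d$ and $u^{d/k}$, since $u$ may be rescaled. Such a member is smooth off the base locus by Bertini's theorem. On the base locus its equation has the same differential as $\sum x_i^d$. In both cases $D_u\cap X_\infty$, and hence $D_u$, is smooth at the points of $X_\infty\setminus Z$.

\emph{Step 2: bounding $W(G)$.} Fix one such $u=u_0$. The section ring of $\O_X(1)$ is a finite graded extension of the normal ring $\C[x_0,\dots,x_{n-1},u]$. Hence the trace of $\pi$ maps $H^0(\O_X(j))$ into $R_j$.

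Any $e$ distinct points are independent in degree $e-1$. So general forms $y_1,\dots,y_e$ of degree $e-1$ restrict to a basis of the functions on each $\Phi_q(u_0)$. The matrix $M=(\Tr(y_iy_j))$ has entries in $R_{2e}$, and $\det M$ has no zero on $\Sigma$.

Take the polynomials $G_j$ of Proposition \ref{grid}, put $G_j=0$ for $\nu<j\leq e$, and let
\[G=\sum_jy_j\,\pi^*G_j\in V.\]
Since $G_1=1$, this section is not identically zero on any $\Phi_q(u_0)$. If $G'\in W(G)$, then $G'=\phi(q)G$ on $\Phi_q(u_0)$ for a unique function $\phi$ on $\Sigma$, and
\[\Tr(y_iG')=\phi\sum_jM_{ij}G_j\qquad\text{on }\Sigma.\]
By Cramer's rule, $(\phi\det M)G_j\in R_{d+c}|_\Sigma$ for all $j$. By Proposition \ref{grid}(b), $\phi$ therefore lies in a space of dimension at most $K$.

If $\phi=0$, the $e$ polynomials $\Tr(y_iG')\in R_{d+c}$ vanish on $\Sigma$. They determine $G'$, because $\det M\neq0$. So by Proposition \ref{grid}(a),
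\[\dim W(G)\leq(e+1)K.\]
Now $W(G)$ is the kernel of the map sending $G'$ to the collection of $G'\wedge G\in\bigwedge^2\C^{\Phi_q(u_0)}$, $q\in\Sigma$. By semicontinuity the same bound holds for general $G\in V$. Thus we may also assume that $G$ has no zero on $Z$.

\emph{Step 3: conclusion.} For $z\in Z$, evaluation at $z$ is nonzero on $W(G)$, since $G\in W(G)$. Apply Proposition \ref{sheets}, using part (b) with $T=\{z\}$ for each $z\in Z$. For general $u$ we get a set $S$ of at least $\dim V-(e+1)K$ nodes of $D_u$ such that $S\cup\{p\}$ is independent for every other singular point $p$. The number $(e+1)K$ does not depend on $d$, so Lemma \ref{keep} finishes the proof.
\end{proof}

\section{Divisors on general hypersurfaces}\label{hyp-sec}
When $X$ is allowed to move, the boundedly many missing nodes can be supplied as tangencies.

\begin{thm}\label{hyp}
For each $n\geq3$ there is an integer $e_0$ with the following property. Let $e\geq e_0$ and $d\geq1$, and let $X\subset\P^{n+1}$ be a general hypersurface of degree $e$. Then $V_\delta(\O_X(d))$ has a regular component if and only if $0\leq\delta\leq\dim|\O_X(d)|$.
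\end{thm}
\begin{proof}
By \eqref{trivial} and Lemma \ref{keep}, it suffices to treat $\delta=\dim|\O_X(d)|$. We use \S\ref{grid-sec} with $k=1$ and $c=\nu$, and assume $e\geq\nu$.

Take coordinates $x_0,\dots,x_n,y$ on $\P^{n+1}$, with $x_0=1$ on the affine part. The closure of $\{F=0\}$ in $\P^n$ meets the hyperplane at infinity in a Fermat hypersurface. So its singular set is $\Sigma$, and in particular it is reduced and irreducible. Let $Y\subset\P^{n+1}$ be the cone over it with vertex $o=(0:\dots:0:1)$, and let $C_q$ be the line joining $o$ to $q\in\Sigma$.

For any hypersurface $X$ of degree $e$ with $o\notin X$, restriction identifies $H^0(\O_X(d))$ with
\[V=\bigoplus_{j<e}y^jR_{d-j}.\]

\emph{Step 1: a bound independent of $d$ and $e$.} Suppose $X$ is transverse to the lines $C_q$, and put $\Phi_q=X\cap C_q$. Then $1,y,\dots,y^{e-1}$ is a basis of the functions on $\Phi_q$. For large $d$ take $G=\sum_{j=1}^\nu y^{j-1}G_j$. The space $W=W(G)$ consists of those $\sum y^jP_j\in V$ for which
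\[(P_0,\dots,P_{e-1})=\phi\cdot(G_1,\dots,G_\nu,0,\dots,0)\qquad\text{on }\Sigma\]
for some function $\phi$. In particular $W$ does not depend on $X$.

By Proposition \ref{grid}(b), $\phi$ lies in a space of dimension at most $K$. If $\phi=0$, each $P_j$ vanishes on $\Sigma$, and so lies in a space of dimension at most $K$. Moreover $P_j=0$ for $j\geq K$, since otherwise $P_j,x_1P_j,\dots,x_1^jP_j$ would contradict Proposition \ref{grid}(a). Hence $\dim W\leq K+K^2$.

For the finitely many remaining values of $d$, take $G=1$. Again $W$ does not depend on $X$, and now $\dim V$ itself is bounded. In all cases, then, $w=\dim W$ is at most a constant $w_0$ depending only on $n$. Put $e_0=\max(\nu,2w_0)$.

\emph{Step 2: specializing $X$.} We have $F\in W$, and the only forms of degree $d$ vanishing on $Y$ are the multiples of $F$. So a set $T$ of $w-1$ general points of $Y$ is independent on $W$.

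Let $\Lambda$ be the space of forms $f$ of degree $e$ whose restriction to $Y$ vanishes to order at least $2$ at each point of $T$. Multiplying by squares of linear forms through points of $T$, and using $e\geq2|T|+2$, we see two things. First, every length-$3$ subscheme disjoint from $T$ imposes independent conditions on $\Lambda$. Second, at any one point of $T$ the $2$-jet of $f\in\Lambda$ is arbitrary, subject to the defining condition.

By Bertini's theorem, a general $f\in\Lambda$ therefore defines a smooth hypersurface $X$ which misses $o$ and is transverse to the $C_q$. The singularities of $D=X\cap Y$ are nodes at the points of $T$ and nodes at the points of the $\Phi_q$, where projection from $o$ is \'etale. By Lemma \ref{mono} with $s_q=0$, the sets $\Phi_q$ have full monodromy as $f$ varies in $\Lambda$.

Proposition \ref{sheets} now gives a set $S_0\subset\bigcup\Phi_q$ of $\dim V-w$ points with two properties. The set $S=S_0\cup T$ is independent, and $S_0\cup\{p\}$ is independent for every node $p\notin S$. Note that
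\[|S|=\dim V-1=\dim|\O_X(d)|.\]

\emph{Step 3: deforming the pair.} Let $f$ vary among all forms of degree $e$, and let $F$ vary in $V$. For a node $p$ of $D$, let $v_p$ be the critical value of $F|_{\{f=0\}}$ near $p$. At $p$ we have $dF=\mu_p\,df$ in the ambient space for some scalar $\mu_p$, and
\[dv_p(f',G')=G'(p)-\mu_pf'(p).\]
Here $\mu_p=0$ for $p\in\Phi_q$, because $Y$ is singular there, while $\mu_p\neq0$ for $p\in T$.

Since $S$ is independent, the equations $v_p=0$, $p\in S$, define a smooth germ $\mathcal M$ which submerses onto the space of forms $f$. Choose $G'\in V$ vanishing on $S_0$ and at no node outside $S$. Then choose $f'$ with $\mu_pf'(p)=G'(p)$ for all $p\in T$, which is possible because $e\geq|T|$. The vector $(f',G')$ is tangent to $\mathcal M$, and for every node $p\notin S$ we have
\[dv_p(f',G')=G'(p)\neq0.\]
So none of these $v_p$ vanishes identically on $\mathcal M$.

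It follows that a dense open subset of $\mathcal M$ consists of pairs whose divisor has exactly $|S|$ singular points, forming an independent set of nodes. The image of this subset in the space of forms $f$ is open in the classical topology. The hypersurfaces carrying such a divisor form a constructible set, which therefore contains a dense Zariski open set.
\end{proof}

\end{document}
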